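\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\K}{{\bf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\REnd}{{\mathbb R End}}
\newcommand{\RHom}{{\mathbb R Hom}}
\newcommand{\oC}{{\overline{C}}}

\usepackage{hyperref}

\begin{document}
\title[Equivalence of semifree dg algebras]{Deciding equivalence of semifree dg algebras with generators in prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-isomorphism and derived Morita equivalence of finitely generated connected semifree dg algebras are shown to be decidable over the
integers, over number fields and over finite fields, which answers a question of M.Rivera. All sets of degrees of generators for which these
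problems are decidable are determined.
\end{abstract}

\maketitle

\tableofcontents

A dg associative algebra that is free on finitely many generators is a finite piece of data, so one can ask for an algorithm that compares two
of them. Such algebras occur as models of loop spaces (\cite{Ada}) and as invariants of Legendrian knots (\cite{Che}). C.Manolescu and
N.Rozenblyum have shown that no algorithm recognizes stable tame isomorphism, quasi-isomorphism or derived Morita equivalence (\cite{MR}).
M.Rivera gave another proof for the last two relations, and asked whether they become decidable for connected algebras, i.e. when all generators
have positive degrees (\cite{Riv}, remark (5)).

We show that they do, and we settle the same question for every other restriction on the degrees. Fix a set $S$ of integers and allow only
generators with degrees in $S$. Both problems are decidable if all elements of $S$ are positive, if all are negative, or if the degrees force
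the differential to vanish. For any other $S$ both are undecidable. The coefficients can be $\Z$, a number field, a finite field or a computable
algebraically closed field. Some restriction on them is necessary: over a suitable computable field the connected problem is undecidable too.
Derived Morita equivalences are always those given by dg bimodules. We make no claim about deciding abstract equivalence of triangulated
categories, which is the form of the definition used in \cite{MR}.

In section \ref{Cells} we recall the equivalence relations and formulate the decision problem.

In section \ref{OneSign} we treat generators of one sign. Two such algebras without constant terms in the differential are quasi-isomorphic
exactly when they become isomorphic after a stabilization, whose size is known in advance. Over a field this is close to the theory of minimal
models of H.J.Baues and J.-M.Lemaire (\cite{BL}); the argument we give works over $\Z$ as well, and also for morphisms. Isomorphism is then an
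orbit problem for an algebraic group, and over $\Z$ such problems were solved by F.Grunewald and D.Segal (\cite{GS}). Arithmetic groups were
brought into homotopy classification by D.Sullivan (\cite{Sul}), and A.Nabutovsky and S.Weinberger used them to decide equivalence of simply
connected complexes and manifolds (\cite{NW}). We also show that for generators of one sign derived Morita equivalence implies quasi-isomorphism.

In section \ref{Zero} we treat the remaining sets $S$. There may be no generators of degrees $0$ and $1$, so a presentation of a group cannot be
written into the differential directly. We write it into a presentation of a bimodule, and detect the bimodule by a finiteness property of
endomorphisms of perfect modules.

In section \ref{Solution} we put the two halves together. We end with morphisms and with the role of the coefficients.

\textbf{Notation}
    The ground ring $R$ is $\Z$ or a field, and $\K$ always denotes a field. Algebras are associative, unital and $\Z$-graded, differentials
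    lower the degree, and $|v|$ is the degree of $v$. For a graded free $R$-module $V$ we write $T(V)$ for the tensor algebra. Coproduct of
    algebras is denoted by $*$. A disc is a complex with a basis $u,du$.

    Dg modules are right modules. A finite cell module is built from finitely many shifts of the algebra by taking cones, and a perfect module
    is a direct summand of one in the derived category. Derived homomorphisms and endomorphisms are denoted by $\RHom$ and $\REnd$.

\section{Cell algebras and their equivalences}\label{Cells}

\begin{definition}
    \textbf{A cell algebra} is a dg algebra $(T(V),d)$ together with a finite homogeneous basis $v_1,...,v_n$ of $V$, such that each $dv_i$ lies
    in the subalgebra generated by $v_1,...,v_{i-1}$. It is \textbf{of type} $S\subset\Z$ if all $|v_i|$ belong to $S$. It is \textbf{positive}
    (\textbf{negative}) if all $|v_i|$ are positive (negative).
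\end{definition}
If the generators have positive degrees, ordering them by degree makes the condition on $d$ automatic. So positive cell algebras are exactly the
finitely generated connected semifree dg algebras.

We use the model structure on dg algebras whose weak equivalences are quasi-isomorphisms and whose fibrations are surjections (\cite{SS}). All
algebras are fibrant and cell algebras are cofibrant. Hence, if two cell algebras are connected by a zigzag of quasi-isomorphisms, there is a
quasi-isomorphism from one to the other, and it is a homotopy equivalence. Here a homotopy between $f,g:A\rightarrow B$ is a linear map $h$ of
degree $1$ with
    $$f-g=dh+hd,\qquad h(xy)=h(x)g(y)+(-1)^{|x|}f(x)h(y).$$
It is determined by its values on the generators, and the first equation needs to be checked only on them.

\begin{definition}
    Dg algebras $A,B$ are \textbf{derived Morita equivalent} if there is a perfect $B$-module $X$, generating the derived category of $B$, such
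    that $\REnd_B(X)$ and $A$ are quasi-isomorphic dg $R$-algebras.
\end{definition}
For cell algebras this means that some dg bimodule induces an equivalence of derived categories (\cite{Kel}). The relation is preserved by base
change to a localization or a residue field of $R$, because cell algebras are flat and endomorphisms of perfect modules commute with base change.

An elementary automorphism of $T(V)$ replaces one generator $v$ with $cv+p$, where $c\in R$ is a unit and $p$ is a polynomial of degree $|v|$ in
the other generators. An isomorphism is tame if it is composed of elementary automorphisms and a relabeling of generators. Cell algebras $A,B$
are stable tame isomorphic if there is a tame isomorphism of dg algebras $A*T(D)\cong B*T(E)$, with $D,E$ finite sums of discs (\cite{Che}). The
inclusion $A\rightarrow A*T(D)$ is a quasi-isomorphism. So stable tame isomorphism implies quasi-isomorphism, which implies derived Morita
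equivalence.

\begin{definition}
    A set $S\subset\Z$ is \textbf{of one sign} if it consists of positive numbers or of negative numbers. It is \textbf{inert} if for no
    $s\in S$ the number $s-1$ is a sum of elements of $S$. Repetitions and the empty sum are allowed.
\end{definition}
If $S$ is inert, all cell algebras of type $S$ have zero differential. This case is disposed of at once.
\begin{lemma}\label{Free}
    If cell algebras $(T(V),0)$ and $(T(W),0)$ are derived Morita equivalent, then $V$ and $W$ have the same rank in each degree.
\end{lemma}
\textbf{Proof:}
    We can assume that $R=\K$. A dg module $N$ has finite dimensional homology if and only if $\RHom(X,N)$ does for all perfect $X$, so such
    modules correspond to each other under the equivalence. Let $N$ be a $T(W)$-module with $0<h=\dim H(N)<\infty$, and let $n=\dim W$. The
    complex $\REnd(N)$ is the homotopy fiber of the commutator map $End_\K(N)\rightarrow Hom_\K(W,End_\K(N))$. Hence
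        $$\dim H(\REnd(N))=2c+(n-1)h^2,$$
    where $c\geq 1$ is the dimension of the space of endomorphisms, of all degrees, of the module $H(N)$.

    This number is at least $n+1$, with equality exactly when $h=1$. For $n\geq 2$ this is clear, and for $n=0$ we have $c=h^2$. For $n=1$ the
    generator is itself an endomorphism of $H(N)$, so $c=1$ forces it to act by a scalar, and then $c=h^2$. When $h=1$ the commutator map is zero
    on homology, and $H(\REnd(N))$ is the sum of $\K$ and a shift by one of $W^*$. Thus the graded dimension of $W$ can be read off from any
    nonzero $N$ that minimizes the dimension above.
$\blacksquare$

\begin{problem}
    Let $S\subset\Z$. \textbf{The decision problem} of type $S$ is to find an algorithm that takes two cell algebras of type $S$, given by the
    degrees and the differentials of their generators, and tells whether they are quasi-isomorphic, or whether they are derived Morita
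    equivalent.
\end{problem}
The question of \cite{Riv} is the case $S=\{1,2,...\}$. The solution for all $S$ is given in section \ref{Solution}.

\section{Generators of one sign}\label{OneSign}

\subsection{Bounded stabilization}

We call a positive or negative cell algebra \textbf{reduced} if no $dv_i$ is a nonzero constant. This is automatic unless there are generators
of degree $1$. In a reduced algebra $A=T(V)$ the span $A_+$ of nonempty words is a dg ideal, and $Q(A):=A_+/A_+^2\cong V$ is a complex.

A morphism $f:A\rightarrow B$ of reduced algebras maps $A_+$ to $B_+$ for degree reasons. Induction on the absolute value of the degree shows
that $f$ is surjective (bijective) if $Q(f)$ is. If $f$ is a quasi-isomorphism, then so is $Q(f)$. Indeed, $A_+=V\otimes A$ is a finite cell
module, so $Q(A)=A_+\otimes^{\mathbb L}_AR$, and likewise for $B$.

We will compare morphisms as well as algebras, allowing the domain and the codomain to change simultaneously.
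\begin{definition}
    \textbf{A pair} is an inclusion $A^1\subset A^2$, where $A^2$ is a reduced cell algebra and $A^1$ is generated by an initial segment of its
    generators. \textbf{The stabilization} of a pair by two sums of discs $D^1,D^2$ is
        $$A^1*T(D^1)\subset A^2*T(D^1\oplus D^2).$$
    Two morphisms of dg algebras are \textbf{equivalent} if they are connected by a zigzag of commutative squares, in which the maps between
    the domains and between the codomains are quasi-isomorphisms.
\end{definition}
A single reduced algebra $A$ is the pair $R\subset A$, and for such pairs equivalence is quasi-isomorphism.

Let $A^1\subset A^2$ and $B^1\subset B^2$ be pairs, all of whose generators have degrees in an interval $[a,b]$ that does not contain $0$. For
every generator $w$ of $B^2$ with $|w|>a$ take a disc with basis $u_w,du_w$, where $|u_w|=|w|$. Let $D^1$ be the sum of the discs with
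$w\in B^1$, and $D^2$ the sum of the others. Denote by $\widetilde A^1\subset\widetilde A^2$ the stabilization of the first pair by $D^1,D^2$.
\begin{proposition}\label{Stabilization}
    The two pairs are equivalent if and only if $\widetilde A^1\subset\widetilde A^2$ is isomorphic to a stabilization of $B^1\subset B^2$ by
    some sums of discs $E^1,E^2$. These sums are determined by the degrees of the generators of the two pairs.
\end{proposition}
\textbf{Proof:}
    A stabilization of a pair is equivalent to it, so the condition is sufficient. In an isomorphism as in the statement the graded ranks of
    the indecomposables agree. This fixes the graded ranks of $E^1,E^2$, and a finite sum of discs is determined by its graded rank.

    Suppose that the pairs are equivalent. Give the category of morphisms the model structure in which weak equivalences and fibrations are
    defined componentwise. Then pairs are cofibrant and all objects are fibrant, so there is a morphism from the first pair to the second one
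    whose components are quasi-isomorphisms. Extend it by $u_w\mapsto w$ to compatible quasi-isomorphisms
        $$p^i:\widetilde A^i\rightarrow B^i,\quad i=1,2.$$
    By construction $Q(p^i)$ is surjective in degrees greater than $a$, hence its image contains all boundaries. In degree $a$ every element of
    $Q(B^i)$ is a cycle, and $Q(p^i)$ is surjective on homology. So $Q(p^i)$ is surjective, and so is $p^i$. Therefore $(p^1,p^2)$ is an acyclic
    fibration onto a cofibrant object, and it has a section $(s^1,s^2)$.

    Let $K^i$ be the kernel of $Q(p^i)$. It is a bounded acyclic complex of finitely generated free $R$-modules. The same holds for $K^2/K^1$,
    which embeds into the free module $Q(\widetilde A^2)/Q(\widetilde A^1)$. Since $R$ is a principal ideal domain, $K^1$ and $K^2/K^1$ are sums
    of discs. Discs are projective complexes, so we can write $K^1=E^1$ and $K^2=E^1\oplus E^2$ with $E^1,E^2$ sums of discs. Lift the top basis
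    element $u$ of each disc in $E^i$ to $\widetilde u\in\widetilde A^i_+$. The section together with $u\mapsto\widetilde u$,
    $du\mapsto d\widetilde u$ defines compatible morphisms of dg algebras
        $$B^1*T(E^1)\rightarrow\widetilde A^1,\qquad B^2*T(E^1\oplus E^2)\rightarrow\widetilde A^2.$$
    They are bijective on indecomposables, and all generators involved have degrees in $[a,b]$. Hence they are isomorphisms.
$\blacksquare$

Note that every automorphism of a free graded algebra with generators of one sign is tame. Its linear part is a product of elementary and
diagonal matrices, because $R$ is Euclidean. What remains adds to each generator a polynomial in generators whose degrees have smaller absolute
values. So reduced algebras of the same sign are quasi-isomorphic if and only if they are stable tame isomorphic.

\subsection{The orbit problem}

\begin{definition}
    The ring $R$ is \textbf{admissible} if it is $\Z$, a number field, a finite field or a computable algebraically closed field.
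\end{definition}
\begin{proposition}\label{Orbit}(\cite{GS},\cite{Sar})
    Let $R$ be admissible. There is an algorithm whose input consists of equations of an algebraic subgroup $G\subset GL_n$, formulas for a
    rational representation of $G$, and two vectors $x,y$ in this representation, all defined over the field of fractions of $R$, and which
    decides whether $gx=y$ for some $g\in G\cap GL_n(R)$.
\end{proposition}
For $R=\Z$ this is Algorithm A of \cite{GS}. Over a finite field it is a finite search, and over an algebraically closed field it follows from
the Nullstellensatz. Over a number field one first looks for a solution $g$ over the algebraic closure. If there is one, a rational solution
exists exactly when the Galois cocycle $\sigma\mapsto g^{-1}\sigma(g)$ with values in the stabilizer of $x$ is trivial. By \cite{Sar} it is
decidable whether two $1$-cocycles of a linear algebraic group over a number field are cohomologous, provided that the Hasse principle holds for
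simply connected semisimple groups, which is known (\cite{PR}(6.6)).

\begin{proposition}\label{Pairs}
    Let $R$ be admissible. It is decidable whether two positive pairs, or two negative pairs, are equivalent.
\end{proposition}
\textbf{Proof:}
    Compute $D^1,D^2$ and the graded ranks of $E^1,E^2$ required in proposition \ref{Stabilization}. If there are no sums of discs with these
    ranks, the pairs are not equivalent. Otherwise identify the generators of the two stabilizations. We get two differentials $d,d'$ on one
    algebra $T=T(V^2)$, both preserving a subalgebra $T(V^1)$. We have to decide whether they are conjugate by a graded automorphism of the
    inclusion $T(V^1)\subset T$.

    Let $N=\max(|a|,|b|)$. Let $P'\subset P$ be the spans of the nonempty words whose degrees have absolute values at most $N$ and $N+1$
    respectively. These are free modules of finite rank. Let $G\subset GL(P)$ consist of those $g$ that preserve the grading and the submodule
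    $P\cap T(V^1)$, and satisfy $g(xy)=g(x)g(y)$ for all nonempty words $x,y$ with $xy\in P$. This is an algebraic subgroup, given by explicit
    equations.

    An automorphism of the inclusion restricts to an element of $G$ that is invertible over $R$. Conversely, such an element and its inverse
    extend uniquely to mutually inverse endomorphisms of $T$ that preserve $T(V^1)$. A differential is determined by its restriction to $P'$,
    which is a vector in $Hom(P',P)$, and $G$ acts on this module by conjugation. So proposition \ref{Orbit} applies.
$\blacksquare$

It remains to consider positive algebras that are not reduced. Over $\Z$ their homology groups are finite, and one can use a finite search of
the kind introduced by E.H.Brown (\cite{Bro}).
\begin{proposition}\label{Quasi}
    Let $R$ be admissible. It is decidable whether two positive cell algebras, or two negative ones, are quasi-isomorphic.
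\end{proposition}
\textbf{Proof:}
    An algebra $A$ as in the statement is reduced if and only if $H_0(A)=R$. So a reduced algebra is not quasi-isomorphic to a non-reduced one,
    and two reduced algebras are covered by proposition \ref{Pairs}. Over a field all non-reduced algebras are acyclic, hence quasi-isomorphic
    to the zero algebra. Let now $R=\Z$ and let $A,B$ be non-reduced. Then $H_0(B)=\Z/n$ with $n\geq 1$, so each $H_k(B)$ is a finite group, and
    it can be computed.

    Let $A_i\subset A$ be generated by $v_1,...,v_i$. We construct by induction a finite list $L_i$ of morphisms $A_i\rightarrow B$, such that
    every morphism is homotopic to a member of the list. The list $L_0$ consists of the unit. Put $v=v_{i+1}$. Extensions of $g\in L_i$ to
    $A_{i+1}$ correspond to solutions $y\in B_{|v|}$ of $dy=g(dv)$. Modulo boundaries there are finitely many solutions. We choose
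    representatives and let $L_{i+1}$ consist of the resulting extensions of all $g\in L_i$.

    Given $f:A_{i+1}\rightarrow B$, take a homotopy $h$ between its restriction and some $g\in L_i$. For any $c\in B_{|v|+1}$ the formulas
        $$h(v):=c,\qquad g(v):=f(v)-h(dv)-dc$$
    extend $g$ to a morphism and $h$ to a homotopy. A suitable $c$ makes $g(v)$ one of the chosen representatives, as required.

    So it is enough to test finitely many morphisms $f:A\rightarrow B$ for being quasi-isomorphisms. For each of them run two searches. The first
    one looks for a $k$ such that $H_k(f)$ is not bijective. The second one looks for $g:B\rightarrow A$ and for homotopies between $gf$, $fg$
    and the identities; all these are finite data. Exactly one of the searches terminates.
$\blacksquare$

\subsection{Derived Morita equivalences}

In the following lemma we also allow the ground ring to be a localization $\Z_{(p)}$.
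\begin{lemma}\label{Local}
    Let $A,B$ be cell algebras, and let $X$ be a nonzero perfect $B$-module with $\REnd(X)$ quasi-isomorphic to $A$. Suppose that either $A,B$ are
    positive and the ground ring is a field or $\Z_{(p)}$, or $A,B$ are negative and the ground ring is a field. Then $X$ is isomorphic in the
    derived category to a shift of $B$.
\end{lemma}
\textbf{Proof:}
    In the positive case $H_0(B)$ is a local ring; let $\K$ be its residue field. Choosing at each step a minimal set of generators of the
    lowest homology of the cone, we get a semifree resolution $Y$ of $X$, such that $Y\otimes_B\K$ has zero differential. Since $X$ is perfect,
    $Y$ has a finite basis. Let $y,y'$ be basis elements of the smallest and of the largest degree. Then $y$ is a cycle, and $y'$ does not occur
    in the differential of any basis element. Sending $y'$ to $y$, and the other basis elements to $0$, we get a cycle of degree $|y|-|y'|$ in
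    $End_B(Y)$. It is not a boundary, since it is nonzero on $Y\otimes_B\K$. As $A$ has no homology in negative degrees, $|y|=|y'|$. So $Y$ is a
    shift of $B^r$, and $H_0(A)$ is the algebra of $r\times r$ matrices over $H_0(B)$. But $H_0(A)$ is commutative, hence $r=1$.

    In the negative case $H_0(B)=\K$, the homology of $B$ vanishes in positive degrees, and it is finite dimensional in each degree. For such an
    algebra the category of perfect modules has a bounded t-structure, whose heart is a finite length category with $B$ as the only simple object
    (\cite{KN}). Let $\mathcal H^i$ and $\mathcal H^j$, $i\leq j$, be the extreme nonzero cohomology objects of $X$ for this t-structure. The
    object $B$ is a quotient of $\mathcal H^j$ and a subobject of $\mathcal H^i$. The composition
        $$X\rightarrow\mathcal H^j[-j]\rightarrow B[-j]\rightarrow\mathcal H^i[-j]\rightarrow X[i-j]$$
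    is nonzero on the $j$-th cohomology object, so it is a nonzero element of $H_{j-i}(A)$. Therefore $i=j$. As $H_0(A)=\K$, the composition is
    invertible. So $X[j]$ is a nonzero direct summand of the simple object $B$.
$\blacksquare$

\begin{proposition}\label{Morita}
    Two positive cell algebras, or two negative ones, that are derived Morita equivalent, are quasi-isomorphic.
\end{proposition}
\textbf{Proof:}
    Let $X$ be a perfect generator over $B$ with $\REnd(X)$ quasi-isomorphic to $A$. If $B$ is acyclic, then so is $A$. Otherwise, over a field,
    the statement follows from lemma \ref{Local}. Let $R=\Z$.

    Suppose that $H_0(B)=\Z/n$ with $n>1$. The homology of $B$ and of $A$ is annihilated by a power of $n$. Hence each of the two algebras maps
    quasi-isomorphically to the product of its localizations at the primes dividing $n$. By lemma \ref{Local} the corresponding factors are
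    quasi-isomorphic.

    Suppose that $B$ is reduced. By lemma \ref{Local}, for $\K=\Q$ and for each $\K=\F_p$ the module $X\otimes^{\mathbb L}\K$ is a shift of
    $B\otimes\K$. So $X\otimes^{\mathbb L}_B\Z$ is a perfect complex of abelian groups that has one-dimensional homology with coefficients in each
    of these fields. Such a complex is a shift of $\Z$. Thus all the shifts coincide, and we can assume that they are zero.

    The group $H_0(X)$ is finitely generated of rank one, and $H_0(X)\otimes\F_p$ embeds into $H_0(X\otimes^{\mathbb L}\F_p)=\F_p$ for every $p$.
    Hence $H_0(X)=\Z$, and its generator defines a morphism $B\rightarrow X$ that becomes a quasi-isomorphism over each $\F_p$. The cone has
    finitely generated homology in each degree, so it is acyclic. Therefore $\REnd(X)$ is quasi-isomorphic to $B$.
$\blacksquare$

\section{Words of degree zero}\label{Zero}

In this section $S$ is neither of one sign nor inert. Then $S$ contains $0$ or numbers of both signs, so some nonempty sequence of its elements
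has sum $0$. Also there are $s\in S$ and a sequence of elements of $S$ with sum $s-1$. Appending the first sequence we can assume that the second
one is nonempty too. We fix $s$ and both sequences.

\subsection{Algebras associated to a word}

We start with a construction in the style of Adian and Rabin (\cite{Rab}). Let $\Gamma$ be a finitely presented group with unsolvable word
problem (Novikov--Boone, see \cite{Rot}(12)). Choose a finite presentation of $\Gamma$ as a monoid, with generators $g_i$ and relations
$u_j=u'_j$. Let $F$ be the free ungraded $R$-algebra on the letters $g_i,\alpha,\alpha',\beta,\beta'$. For a word $w$ in the $g_i$ let
$\Lambda_w$ be the quotient of $F$ by the ideal generated by the polynomials
\begin{equation}\label{Relations}
    u_j-u'_j,\qquad\alpha(w-1)\beta-1,\qquad\alpha'(w-1)\beta'-1,\qquad\alpha(w-1)\beta'.
\end{equation}
\begin{lemma}\label{Word}
    If $w=1$ in $\Gamma$, then $\Lambda_w=0$. If $w\neq 1$ and $R=\K$, then $\Lambda_w\neq 0$, but $\Lambda_w$ has no nonzero finite dimensional
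    modules.
\end{lemma}
\textbf{Proof:}
    The first claim is clear. Let $w\neq 1$, and let $U$ be the direct sum of countably many copies of $\K[\Gamma]$. The operator $w-1$ has
    infinite rank on $U$. Hence there are operators $\beta,\beta'$ on $U$, such that $(w-1)\beta$ and $(w-1)\beta'$ are injective and their
    images intersect in $0$. Then there are $\alpha,\alpha'$ that satisfy the relations, so $U$ is a nonzero module. On a finite dimensional
    module the second relation makes $\alpha$ and $w-1$ invertible, and the third one makes $\beta'$ invertible. By the last relation the module
    is zero.
$\blacksquare$

For each letter $y$ of $F$ introduce a string of new generators, whose degrees form our first sequence, and denote their product by
$\widehat y$. Introduce also generators $z_1,...,z_l$, whose degrees form the second sequence, and put
    $$m:=z_1\cdots z_l.$$
All these generators are distinct; let $Z$ be their span. The assignment $y\mapsto\widehat y$ extends to a homomorphism $u\mapsto\widehat u$
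from $F$ to the degree $0$ part of $T(Z)$, and $|m|=s-1$. Let $\Phi_1,...,\Phi_r$ be the list of operators
    $$\xi\mapsto\widehat y\,\xi-\xi\,\widehat y,\qquad\xi\mapsto\widehat p\,\xi,$$
where $y$ runs over the letters and $p$ over the polynomials (\ref{Relations}). The number $r$ does not depend on $w$.
\begin{definition}
    The cell algebras $B_w$ and $C$ are generated by $Z$, on which the differentials vanish, and by $\rho_1,...,\rho_r,e$ of degree $s$, with
        $$B_w:\quad d\rho_i=\Phi_i(m),\quad de=0;\qquad\qquad C:\quad d\rho_i=0,\quad de=m.$$
\end{definition}
Both algebras are of type $S$, and $C$ does not depend on $w$. The operators $\Phi_i$ give a finite presentation of $\Lambda_w$ as an
$F$-bimodule. This is the linear analogue of the fiber product of K.A.Mihailova (\cite{Mih}).
\begin{lemma}\label{Trivial}
    If $w=1$ in $\Gamma$, there is a tame isomorphism between $B_w$ and $C$.
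\end{lemma}
\textbf{Proof:}
    The quotient of the free bimodule $F\otimes F$ by the sub-bimodule generated by all $y\otimes 1-1\otimes y$ is $F$. Dividing further by all
    $p\otimes 1$ we get $\Lambda_w=0$. So these elements generate $F\otimes F$, and therefore $m$ is a sum of terms
    $\widehat u\,\Phi_i(m)\,\widehat v$ with $u,v\in F$. Let $\xi$ be the corresponding sum of the terms $\widehat u\,\rho_i\,\widehat v$. Then
    $d\xi=m$ in $B_w$; there are no signs, since $\widehat u$ has degree $0$.

    Let $B'$ have the same generators, with $d\rho_i=\Phi_i(m)$ and $de=m$. The substitution $e\mapsto e+\xi$ is a tame isomorphism
    $B'\rightarrow B_w$, and the substitution $\rho_i\mapsto\rho_i+\Phi_i(e)$ is a tame isomorphism $B'\rightarrow C$.
$\blacksquare$

\subsection{Invisible elements}

In this subsection the ground ring is a field $\K$.
\begin{definition}
    A homogeneous element of a graded $\K$-algebra is \textbf{invisible} if it is sent to zero by every homomorphism, not necessarily graded, to
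    a finite dimensional algebra.
\end{definition}
\begin{lemma}\label{Invisible}
    If $w\neq 1$ in $\Gamma$, the class of $m$ in $H(B_w)$ is invisible and is not nilpotent.
\end{lemma}
\textbf{Proof:}
    Let $\pi$ be a homomorphism from $H(B_w)$ to a finite dimensional algebra. The elements $\pi(\widehat u\,m)$, $u\in F$, form a finite
    dimensional left $F$-module. For $p$ in (\ref{Relations}) we have $\widehat p\,\widehat u\,m=\widehat p\,m\,\widehat u=0$ in homology. So
    this is a $\Lambda_w$-module, and by lemma \ref{Word} it is zero. Hence $\pi(m)=0$.

    Define a homomorphism of ungraded algebras $B_w\rightarrow\Lambda_w$ as follows. Send the first factor of each $\widehat y$ to $y$, all other
    generators in $Z$ to $1$, and $\rho_i,e$ to $0$. It annihilates the differentials of the generators, hence all boundaries. So it induces a
    homomorphism $H(B_w)\rightarrow\Lambda_w$, which maps $m$ to $1\neq 0$.
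$\blacksquare$

We are going to show that no algebra derived Morita equivalent to $C$ has such a homology class. Let $\oC$ be the quotient of the free algebra on
$Z,\rho_1,...,\rho_r$ by the ideal generated by $m$, with zero differential.
\begin{lemma}\label{Formal}
    The morphism $C\rightarrow\oC$ that sends $e$ to $0$ is a quasi-isomorphism.
\end{lemma}
\textbf{Proof:}
    Substituting $m$ for $e$ turns every word in the generators of $C$ into a word $\omega$ without $e$. The complex $C$ is the direct sum over
    $\omega$ of the spans of the words that give $\omega$. Since $z_1,...,z_l$ are distinct, the occurrences of $m$ in $\omega$ do not overlap.
    Hence the summand of $\omega$ is, up to a shift, a tensor product of discs, one for each occurrence. It is acyclic unless $m$ does not occur
    in $\omega$, and the words in which $m$ does not occur form a basis of $\oC$.
$\blacksquare$

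\begin{lemma}\label{Residual}
    Let $M$ be a finitely presented graded $\oC$-module, and let $\xi\in M$ be a nonzero homogeneous element. There is a morphism from $M$ to a
    finite dimensional graded $\oC$-module that does not annihilate $\xi$.
\end{lemma}
\textbf{Proof:}
    Choose a finite homogeneous presentation of $M$. Let $k$ be so large that the relations and $\xi$ can be written using products of the
    generators of $M$ with words of length at most $k$. Let $N\subset M$ be the span of all such products. It is a finite dimensional graded
    subspace.

    Put $M_j=Mz_1\cdots z_j$, so that $M_0=M$ and $M_l=0$. Choose a graded complement to $N\cap M_j$ in $M_j$ and extend it to a graded
    complement to $N$ in $M$. This gives a projection $P_j:M\rightarrow N$ with $P_j(M_j)\subset M_j$. Let the generators of $\oC$ act on $N$ by
        $$x\cdot z_j:=P_j(xz_j),\qquad x\cdot z:=P_0(xz)\ \text{ for the other generators }z.$$
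    By induction on $j$ we have $N\cdot z_1\cdot...\cdot z_j\subset M_j$. So $m$ acts by zero, and $N$ is a graded $\oC$-module. When a word of
    length at most $k$ is applied to a generator of $M$, the new action agrees with the old one. Hence the relations of $M$ hold in $N$, and the
    resulting morphism $M\rightarrow N$ maps $\xi$ to $\xi$.
$\blacksquare$

\begin{proposition}\label{Nilpotent}
    Let $X$ be a perfect $C$-module. Every invisible element $\phi$ of $H(\REnd(X))$ satisfies $\phi^3=0$.
\end{proposition}
\textbf{Proof:}
    If $X$ is a direct summand of $X'$, then $H(\REnd(X))=\epsilon H(\REnd(X'))\epsilon$ for an idempotent $\epsilon$, and $\phi$ remains
    invisible in the larger algebra. So we can assume that $X$ is a finite cell module. The rest of the proof has two steps.
\begin{itemize}
\item[1.]
    \underline{$\phi$ acts by zero on $H(X)$.}

    By lemma \ref{Formal} we can replace $X$ with $Y=X\otimes_C\oC$. This is a graded free $\oC$-module of finite rank with a $\oC$-linear
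    differential, so $M=Y/dY$ is a finitely presented graded module. Suppose that $\phi(\eta)$ is not a boundary for some homogeneous cycle
    $\eta\in Y$. By lemma \ref{Residual} there is a morphism $g:Y\rightarrow M\rightarrow N$ with $N$ finite dimensional and
    $g(\phi(\eta))\neq 0$. Give $N$ the zero differential. Then $g$ is a morphism of dg modules, and $g\circ\phi$ is nonzero on homology. So
    $\phi$ acts nontrivially on the finite dimensional space $H(Hom_\oC(Y,N))$, contrary to being invisible.
\item[2.]
    \underline{$\phi^3=0$.}

    This is the ghost lemma (see e.g. \cite{Chr}). The kernel $I$ of the multiplication $C\otimes C\rightarrow C$ is the free graded bimodule on
    the elements $v\otimes 1-1\otimes v$, with $v$ a generator. Those with $v\neq e$ are cycles, and they generate a dg sub-bimodule that
    contains the differential of the remaining one. The module $X$ is quasi-isomorphic to the cone of $X\otimes_CI\rightarrow X\otimes C$. So it
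    has a model with a filtration $0=X_0\subset X_1\subset X_2\subset X_3$, whose quotients are tensor products of complexes of vector spaces
    with $C$. In the derived category these quotients are direct sums of shifts of $C$. By step 1 the composition of $\phi$ with any morphism
    from such a sum to $X$ vanishes. If $\phi^{j-1}$ vanishes on $X_{j-1}$, its restriction to $X_j$ factors through $X_j/X_{j-1}$, and then
    $\phi^j$ vanishes on $X_j$. For $j=3$ we get the claim.
\end{itemize}
$\blacksquare$

\section{Solution of the decision problem}\label{Solution}

\begin{theorem}\label{Main}
    Let $R$ be admissible and let $S\subset\Z$.
    \begin{itemize}
    \item[1.]
        If $S$ is of one sign or inert, then two cell algebras of type $S$ are derived Morita equivalent if and only if they are
        quasi-isomorphic, and this is decidable. In particular this holds for finitely generated connected semifree dg algebras.
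    \item[2.]
        For any other $S$ there is a cell algebra $C$ of type $S$, such that it is undecidable whether a cell algebra of type $S$ is
        quasi-isomorphic to $C$. The same holds for derived Morita equivalence and for stable tame isomorphism.
    \end{itemize}
\end{theorem}
\textbf{Proof:}
    For $S$ of one sign the first part is propositions \ref{Quasi} and \ref{Morita}. For inert $S$, by lemma \ref{Free}, both relations amount
    to having the same number of generators in each degree.

    For the second part take $C$ and $B_w$ from section \ref{Zero}. The algebra $B_w$ is computed from $w$. If $w=1$ in $\Gamma$, then by lemma
    \ref{Trivial} it is related to $C$ in all three senses. Let $w\neq 1$ and suppose that $B_w$ and $C$ are derived Morita equivalent. Then they
    are so over the field of fractions $\K$ of $R$, and $H(B_w\otimes\K)$ is isomorphic to $H(\REnd(X))$ for a perfect $C\otimes\K$-module $X$.
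    By lemma \ref{Invisible} and proposition \ref{Nilpotent} this is impossible. So $B_w$ is related to $C$ in none of the three senses, and an
    algorithm for any of them would solve the word problem in $\Gamma$.
$\blacksquare$

For example, the problem is decidable for $S=\{1,2,3\}$ and $S=\{0,3,5\}$, and it is undecidable for $S=\{-1,1\}$, $S=\{-3,2\}$ and
$S=\{0,3,7\}$. By the remark after proposition \ref{Stabilization}, stable tame isomorphism of reduced algebras of the same sign is decidable as
well.

For a finite simplicial set with one vertex and no nondegenerate edges, the cobar construction on the normalized chains is a positive cell
algebra that models the chains on the loop space (\cite{Ada}). Hence one can decide whether the loop spaces of two such simplicial sets have
quasi-isomorphic algebras of integral chains.

\subsection{Morphisms}

\begin{theorem}
    Let $R$ be admissible. It is decidable whether two morphisms between reduced positive cell algebras are equivalent.
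\end{theorem}
\textbf{Proof:}
    Let $f:A\rightarrow B$ be such a morphism, with $A=T(V)$. Its mapping cylinder (\cite{BL}) is $A*B*T(\overline V)$, with one generator
    $\overline v$ of degree $|v|+1$ for each generator $v$ of $A$. The differential is given by
        $$d\overline v=v-f(v)-h(dv),\qquad h(v)=\overline v,\quad h(xy)=h(x)f(y)+(-1)^{|x|}xh(y).$$
    The cylinder is a reduced positive cell algebra, and it is computed from $f$. Its projection to $B$ is a quasi-isomorphism that restricts to
    $f$ on $A$. So $f$ is equivalent to the pair formed by $A$ and the cylinder, and proposition \ref{Pairs} applies.
$\blacksquare$

\subsection{Coefficients}

The first part of theorem \ref{Main} does not extend to all computable fields. Let $\K$ have characteristic $0$. For $\lambda\in\K^\times$ let
$A_\lambda$ be generated by cycles $x,y$ of degree $1$ and by $e$ of degree $3$, with
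    $$de=x^2-\lambda y^2.$$
The differential on $Q(A_\lambda)$ vanishes, so a quasi-isomorphism $A_\lambda\rightarrow A_1$ is an isomorphism. An isomorphism acts linearly on
$x,y$, and it sends $e$ to a nonzero multiple of $e$ plus a cycle. It exists if and only if the form $x^2-\lambda y^2$ is equivalent to a
multiple of $x^2-y^2$, i.e. if and only if $\lambda$ is a square.

Take a recursively enumerable set of primes that is not recursive, and let $\K$ be generated over $\Q$ by their square roots. This field is
computable (compare \cite{FS}), and a prime is a square in it exactly when it belongs to the set. So over $\K$ quasi-isomorphism of connected
algebras with three generators is undecidable, and by proposition \ref{Morita} so is derived Morita equivalence.

\end{document}
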